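\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\tP}{\widetilde P}
\newcommand{\Zi}{Z^{\mathrm{inst}}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bbin}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title{The Pieri rule and the GIKV conjecture\\ for the colored Hopf link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Awata and Kanno on the Hopf link
amplitude of Gukov, Iqbal, Koz\c{c}az and Vafa (GIKV). One recursion, obtained
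from Macdonald's Pieri rule, yields both the integrality of the amplitude and
its closed form for antisymmetric colors. No boson realization and no
case-by-case calculation is needed. The vanishing and the integrality are
obtained for all pairs of colors.
\end{abstract}

\section{Introduction and notation}

Large $N$ duality expresses the Chern--Simons invariants of the colored Hopf
link as open string amplitudes on the resolved conifold \cite{OV}, which the
topological vertex computes \cite{AKMV}. Gukov, Iqbal, Koz\c{c}az and Vafa
\cite{GIKV} repeated this computation with the refined vertex \cite{IKV}. They
conjectured that their amplitude $\Zi_{\lambda,\mu}(Q;q,t)$ specializes at
$Q=t^N$ to the Poincar\'e polynomial of an $\mathfrak{sl}(N)$ link homology of
Khovanov--Rozansky type \cite{KR}. The amplitude is a ratio of two infinite
sums, so the conjecture predicts a great deal of cancellation. The ratio should
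be a polynomial in $Q$, and its value at $Q=t^N$ should vanish for small $N$ and
have integer coefficients for all $N$.

Awata and Kanno \cite[Theorem 4.2]{AK} proved the first prediction for all
colors and the other two for restricted colors. They also matched the case
$(\lambda,\mu)=(1^r,1)$ with the homology computed by Yonezawa \cite{Yo}. Their
proof goes through a boson realization of the higher Macdonald operators and an
orthogonality theorem for Hall--Littlewood polynomials, and some of its cases
are explicit calculations up to degree seven. Iqbal and Koz\c{c}az \cite{IK}
later expanded the product of the two colors in Macdonald functions. This gives
the polynomiality at once, and the vanishing can be read off from their formula
(4.8). It does not exhibit the integrality, because the terms of the expansion
have denominators.

We prove the following, which contains the theorem of Awata and Kanno.
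\begin{description}
\item{(i)} $\Zi_{\lambda,\mu}(Q;q,t)$ is a polynomial in $Q$.
\item{(ii)} It vanishes at $Q=t^N$ if one of the colors has more than $N$ rows.
\item{(iii)} At every $Q=t^N$, $N\ge0$, it is $(-t^{1/2})^{|\lambda|+|\mu|}$
times an element of $\bZ[q,t]$.
\item{(iv)} For antisymmetric colors this element has non-negative
coefficients, and for $(1^r,1)$ it agrees with Yonezawa's polynomial up to a
monomial.
\end{description}
The colors in (i)--(iii) are arbitrary. To our knowledge (iii) is new in this
generality.

The idea is to multiply by one elementary symmetric function at a time. At
$Q=t^N$ the amplitude is the value of a linear functional $L_N$ on symmetric
polynomials in $N$ variables. The Pieri rule converts multiplication by $e_r$
into an explicit difference operator $M_r$:
\[
L_N(e_{r_1}\cdots e_{r_k})=(M_{r_1}\cdots M_{r_k}1)(t^{N-1},\dots,t,1).
\]
The only denominator of $M_r$, apart from a power of $t$, is the Vandermonde
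determinant, and it cancels by antisymmetry. This gives (iii), and a single step
of the recursion gives (iv). The facts we assume about Macdonald functions are
all in \cite{Mac}, and all of them are also used in \cite{AK}.

Several ingredients have earlier sources. The summation in
Proposition~\ref{prop:sum} is the one used in \cite[\S4.4]{AK} and
\cite[(4.4)]{IK}, and we repeat its short proof. Up to a power of $t$, our $M_r$
is the operator $\mathcal M_{r;1}$ of Di Francesco and Kedem \cite{DFK}, who
obtain it by conjugating a Macdonald operator with Cherednik's Gaussian
\cite{Ch}. Proposition~\ref{prop:rec} is a discrete form of that conjugation.
Proving integrality by means of explicit difference operators is the method of
Kirillov and Noumi \cite{KN} for the $(q,t)$-Kostka coefficients. What we add is
the application of these operators to the GIKV sum.

Section~\ref{sec:op} treats the operators $M_r$ and the functional $L_N$.
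Section~\ref{sec:GIKV} states the conjecture and proves the main theorem.
Section~\ref{sec:pos} works out an example with a negative coefficient.
Appendix~\ref{app} lists the results quoted from \cite{Mac}.

\medskip
\noindent{\bf Notations.}
The ground field is $K=\bQ(q,t^{1/2})$. A partition $\nu$ has size $|\nu|$,
length $\ell(\nu)$ and conjugate $\nu^\vee$, and $\bullet$ is the empty
partition. In a product over the boxes $(i,j)\in\nu$ we write $a=\nu_i-j$ and
$l=\nu^\vee_j-i$. We use $p_n$, $e_r$, $s_\nu$ and $P_\nu=P_\nu(x;q,t)$ for the
power sum, elementary, Schur and Macdonald functions. The specializations
$q^\nu t^\rho$ and $t^{-\rho}$ are defined on power sums by
\begin{equation}\label{eq:spec}
p_n(q^\nu t^\rho)=\sum_{i\ge1}(q^{n\nu_i}-1)t^{n(\frac12-i)}
-\frac{t^{n/2}}{1-t^n},
\qquad
p_n(t^{-\rho})=\frac{t^{n/2}}{1-t^n},
\end{equation}
and $t^\rho$ means $q^\bullet t^\rho$. We put $[n]=(1-t^n)/(1-t)$ and denote the
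Gaussian binomial coefficient in $t$ by $\qbin nk$. It has non-negative integer
coefficients, and $e_k(1,t,\dots,t^{n-1})=t^{k(k-1)/2}\qbin nk$.

When there are $N$ variables $x=(x_1,\dots,x_N)$, we set
\[
\xi_\nu=(q^{\nu_1}t^{N-1},q^{\nu_2}t^{N-2},\dots,q^{\nu_N})
\qquad(\nu\in\bZ_{\ge0}^N),
\]
and $\tP_\nu=P_\nu/P_\nu(\xi_\bullet)$ for partitions with $\ell(\nu)\le N$. For
$I\subset\{1,\dots,N\}$, the operator $T_I$ replaces $x_i$ by $qx_i$ for all
$i\in I$, the sequence $\nu+I$ is obtained by adding $1$ to $\nu_i$ for all
$i\in I$, and
\[
A_I(x)=t^{|I|(|I|-1)/2}\prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j}.
\]

\section{Difference operators from the Pieri rule}\label{sec:op}

Throughout this section $N\ge0$ is fixed, and partitions have at most $N$ rows.

\subsection{The Pieri rule}

The next lemma and its proof are Macdonald's \cite[VI.6]{Mac}. We include them
to fix the normalization.

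\begin{lemma}\label{lem:pieri}
If $\nu$ is a partition and $\nu+I$ is not, then $A_I(\xi_\nu)=0$. With these
terms omitted,
\begin{equation}\label{eq:pieri}
e_r\,\tP_\nu=\sum_{|I|=r}A_I(\xi_\nu)\,\tP_{\nu+I}.
\end{equation}
\end{lemma}

\begin{proof}
If $\nu+I$ is not a partition, some $i>1$ has $i\in I$, $i-1\notin I$ and
$\nu_{i-1}=\nu_i$. Then the factor $tx_i-x_{i-1}$ vanishes at $\xi_\nu$. Now
evaluate the eigenvalue equation \eqref{A:eigen} for $\tP_\eta$ at $x=\xi_\nu$:
\[
e_r(\xi_\eta)\,\tP_\eta(\xi_\nu)=\sum_{|I|=r}A_I(\xi_\nu)\,\tP_\eta(\xi_{\nu+I}).
\]
By the symmetry \eqref{A:sym}, this is \eqref{eq:pieri} at the point $\xi_\eta$.
A polynomial that vanishes at $\xi_\eta$ for all partitions $\eta$ is zero, as
one sees by varying $\eta_1$, then $\eta_2$, and so on.
\end{proof}

\subsection{The operators $M_r$}

For $r\ge0$ define
\begin{equation}\label{eq:M}
M_r=\sum_{|I|=r}C_I(x)\,T_I,
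\qquad
C_I(x)=A_I(x)\prod_{i\in I}t^{1-N}x_i .
\end{equation}
For $r>N$ both $M_r$ and $e_r$ are zero.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item[\rm(a)] $M_r$ preserves the ring of symmetric polynomials with
coefficients in $\bZ[q,t^{\pm1}]$.
\item[\rm(b)] $M_r1=t^{-r(r-1)/2}e_r$.
\item[\rm(c)] For $\nu\in\bZ_{\ge0}^N$, the element $C_I(\xi_\nu)$ of
$\bQ(q)(t)$ has no pole at $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F$ lie in this ring and let $V=\prod_{i<j}(x_i-x_j)$. Then
$V\cdot M_rF$ is an antisymmetric polynomial over $\bZ[q,t^{\pm1}]$. It is
therefore $V$ times a symmetric polynomial over the same ring.

(b) The symmetric polynomial $M_r1=\sum C_I$ is homogeneous of degree $r$. It
has degree at most one in $x_1$, because each $C_I$ is $O(x_1)$ as
$x_1\to\infty$. So it is a multiple of $e_r$. To find the multiple, put
$x_i=\epsilon^i$ and let $\epsilon\to0$. Each $A_I$ has a finite limit, so only
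$I=\{1,\dots,r\}$ contributes to the lowest order. Its coefficient is
$t^{r(r-1)/2+r(N-r)+r(1-N)}=t^{-r(r-1)/2}$.

(c) At $\xi_\nu$ the coordinate $x_i$ has order $N-i$ in $t$. Hence
$(tx_i-x_j)/(x_i-x_j)$ has order $0$ if $j>i$ and order at least $1$ if $j<i$.
There are $\sum_{i\in I}(i-1)-|I|(|I|-1)/2$ pairs with $i\in I$, $j\notin I$ and
$j<i$. So $A_I(\xi_\nu)$ has order at least $\sum_{i\in I}(i-1)$, which offsets
the remaining factor $\prod_{i\in I}q^{\nu_i}t^{1-i}$ of $C_I(\xi_\nu)$.
\end{proof}

\subsection{The functional $L_N$}

Define a $K$-linear functional on the symmetric polynomials in $N$ variables by
its values on a basis:
\begin{equation}\label{eq:L}
L_N(\tP_\nu)=\gamma_\nu,
\qquad
\gamma_\nu=\prod_{(i,j)\in\nu}q^{j-1}t^{1-i}.
\end{equation}
We apply $L_N$ to a symmetric function by first restricting it to $N$ variables.

\begin{proposition}\label{prop:rec}
For every partition $\nu$ and all $r_1,\dots,r_k\ge0$,
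\begin{equation}\label{eq:rec}
L_N(e_{r_1}\cdots e_{r_k}\tP_\nu)
=\gamma_\nu\cdot(M_{r_1}\cdots M_{r_k}1)(\xi_\nu).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being \eqref{eq:L}. When $\nu+I$ is a
partition, $\gamma_{\nu+I}=\gamma_\nu\prod_{i\in I}q^{\nu_i}t^{1-i}$, and so
$A_I(\xi_\nu)\gamma_{\nu+I}=\gamma_\nu C_I(\xi_\nu)$. When it is not,
$C_I(\xi_\nu)=0$. Put $F=M_{r_2}\cdots M_{r_k}1$. Expanding $e_{r_1}\tP_\nu$ by
Lemma~\ref{lem:pieri} and applying the induction hypothesis to each term, we get
\[
L_N(e_{r_1}\cdots e_{r_k}\tP_\nu)
=\gamma_\nu\sum_{|I|=r_1}C_I(\xi_\nu)F(\xi_{\nu+I})
=\gamma_\nu\,(M_{r_1}F)(\xi_\nu).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:int}
If $f$ is a symmetric function with integer coefficients, then
$L_N(f)\in\bZ[q,t]$.
\end{corollary}

\begin{proof}
Such an $f$ is an integer combination of products $e_{r_1}\cdots e_{r_k}$. By
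\eqref{eq:rec} with $\nu=\bullet$, the value of $L_N$ on this product is
$(M_{r_1}\cdots M_{r_k}1)(\xi_\bullet)$. This lies in $\bZ[q,t^{\pm1}]$ by
Lemma~\ref{lem:M}(a). It is also a sum of products of coefficients
$C_I(\xi_\nu)$, so by Lemma~\ref{lem:M}(c) it contains no negative power of $t$.
\end{proof}

\section{Link invariants from the GIKV amplitude}\label{sec:GIKV}

\subsection{The conjecture and the main theorem}

In the variables of \cite{AK}, the GIKV amplitude is
\begin{equation}\label{eq:Z}
Z_{\lambda,\mu}(Q;q,t)=\sum_\eta Q^{|\eta|}w_\eta\,
s_\lambda(q^\eta t^\rho)\,s_\mu(q^\eta t^\rho),
\qquad
w_\eta=\prod_{(i,j)\in\eta}\frac1{(1-q^{a+1}t^{l})(1-q^{-a}t^{-l-1})},
\end{equation}
summed over all partitions $\eta$. Its normalization is
$\Zi_{\lambda,\mu}=Z_{\lambda,\mu}/Z_{\bullet,\bullet}\in K[[Q]]$. The variables
of link homology are $\bq=t^{-1/2}$ and $\bt=-(t/q)^{1/2}$. We number the parts
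of the conjecture as in \cite{AK}.

\begin{conjecture}[\cite{GIKV}]\label{conj}
{\rm(1)} $\Zi_{\lambda,\mu}$ is a polynomial in $Q$.
{\rm(2)} Its value at $Q=t^N$ is zero for small $N\ge0$.
{\rm(3)} For every $N\ge0$ this value is a polynomial in $q$ and $t$ with
integer coefficients.
{\rm(4)} For large $N$ it equals, up to an overall factor, the Poincar\'e
polynomial of the $\mathfrak{sl}(N)$ homology of the Hopf link colored by
$\lambda$ and $\mu$.
\end{conjecture}

Part (3) must allow an overall factor $t^{1/2}$, since
$\Zi_{1,\bullet}(t^N;q,t)=-t^{1/2}[N]$. Theorem 4.2 of \cite{AK} asserts (1) in
general; (2) when $|\lambda|+|\mu|\le7$ or $\mu=1^s$; (3) when $\mu=1^s$ and
either $|\lambda|\le7$ or $\lambda=1^r$; and (4) for $(1^r,1)$. All of these are
cases of the following theorem.

\begin{theorem}\label{thm}
Let $\lambda,\mu$ be any partitions, $d=|\lambda|+|\mu|$ and $N\in\bZ_{\ge0}$.
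\begin{enumerate}
\item[\rm(i)] $\Zi_{\lambda,\mu}(Q;q,t)$ is a polynomial in $Q$ of degree at
most $d$.
\item[\rm(ii)] $\Zi_{\lambda,\mu}(t^N;q,t)=0$ if
$N<\max\{\ell(\lambda),\ell(\mu)\}$.
\item[\rm(iii)] $(-t^{1/2})^{-d}\,\Zi_{\lambda,\mu}(t^N;q,t)\in\bZ[q,t]$.
\item[\rm(iv)] For $(\lambda,\mu)=(1^r,1^s)$ the polynomial in {\rm(iii)} has
non-negative coefficients. For $(\lambda,\mu)=(1^r,1)$ and $N>r$, part {\rm(4)}
of Conjecture~\ref{conj} holds.
\end{enumerate}
\end{theorem}

Parts (i)--(iii) are proved in subsection~\ref{ss:gen} and part (iv) in
subsection~\ref{ss:anti}.

\subsection{Arbitrary colors}\label{ss:gen}

For a symmetric function $f$, put
\[
\langle f\rangle_Q=\frac1{Z_{\bullet,\bullet}}
\sum_\eta Q^{|\eta|}w_\eta\,f(q^\eta t^\rho),
\qquad\text{so that}\qquad
\Zi_{\lambda,\mu}=\langle s_\lambda s_\mu\rangle_Q .
\]
We need two preliminary identities. First, the value of \eqref{A:spec} at $u=0$
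and its leading coefficient in $u$ give, by homogeneity,
\begin{equation}\label{eq:principal}
P_\eta(t^{-\rho})=\prod_{(i,j)\in\eta}\frac{t^{i-\frac12}}{1-q^at^{l+1}},
\qquad
P_\eta(t^{\rho})=\prod_{(i,j)\in\eta}\frac{-t^{\frac12}q^{j-1}}{1-q^at^{l+1}}.
\end{equation}
Summed over the boxes of $\eta$, we have $\sum(j-1)=\sum a$ and
$\sum(i-1)=\sum l$. With $b_\eta$ as in \eqref{A:cauchy}, it follows that
\begin{equation}\label{eq:weight}
w_\eta=b_\eta\,P_\eta(t^{-\rho})\,P_\eta(t^\rho).
\end{equation}
Second, clear the denominators in \eqref{A:sym}, multiply all the arguments by
$t^{\frac12-N}$, and let $N\to\infty$ in $\bQ(q)((t^{-1/2}))$. The power sums of
$t^{\frac12-N}\xi_\eta$ converge to $p_n(q^\eta t^\rho)$, so
\begin{equation}\label{eq:stable}
P_\eta(t^\rho)\,P_\nu(q^\eta t^\rho)=P_\nu(t^\rho)\,P_\eta(q^\nu t^\rho).
\end{equation}

\begin{proposition}\label{prop:sum}
For every partition $\nu$,
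\begin{equation}\label{eq:sum}
\langle P_\nu\rangle_Q=P_\nu(t^\rho)\prod_{(i,j)\in\nu}(1-Qq^{j-1}t^{1-i}).
\end{equation}
Consequently, if $f$ is homogeneous of degree $d$, then $\langle f\rangle_Q$ is
a polynomial in $Q$ of degree at most $d$, and
\begin{equation}\label{eq:key}
\langle f\rangle_{t^N}=(-t^{1/2})^d\,L_N(f)\qquad(N\ge0).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:weight}, \eqref{eq:stable} and the Cauchy formula \eqref{A:cauchy},
\begin{align*}
\sum_\eta Q^{|\eta|}w_\eta P_\nu(q^\eta t^\rho)
&=P_\nu(t^\rho)\sum_\eta Q^{|\eta|}b_\eta P_\eta(t^{-\rho})P_\eta(q^\nu t^\rho)\\
&=P_\nu(t^\rho)\exp\Bigl\{\sum_{n>0}\frac{Q^n}{n}\,
\frac{t^{n/2}}{1-q^n}\,p_n(q^\nu t^\rho)\Bigr\}.
\end{align*}
Divide by the case $\nu=\bullet$. This gives \eqref{eq:sum}, because
\eqref{eq:spec} shows that
\[
\frac{t^{n/2}}{1-q^n}\bigl(p_n(q^\nu t^\rho)-p_n(t^\rho)\bigr)
=-\sum_{(i,j)\in\nu}(q^{j-1}t^{1-i})^n .
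\]
The other two claims are linear in $f$, so we may take $f=P_\nu$. The degree
bound is then visible in \eqref{eq:sum}. At $Q=t^N$, formulas \eqref{eq:sum},
\eqref{eq:principal} and \eqref{A:spec} with $u=t^N$ give
\[
(-t^{1/2})^{-|\nu|}\langle P_\nu\rangle_{t^N}
=\prod_{(i,j)\in\nu}q^{j-1}t^{1-i}\cdot\frac{t^{i-1}-q^{j-1}t^N}{1-q^at^{l+1}}
=\gamma_\nu P_\nu(\xi_\bullet).
\]
This is $L_N(P_\nu)$: by \eqref{eq:L} if $\ell(\nu)\le N$, and because both are
zero if $\ell(\nu)>N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}\,{\rm(i)--(iii)}]
Apply Proposition~\ref{prop:sum} to $f=s_\lambda s_\mu$. Part (i) is immediate.
If $N<\max\{\ell(\lambda),\ell(\mu)\}$, then $f$ is zero in $N$ variables, so
\eqref{eq:key} gives (ii). Since $f$ has integer coefficients, \eqref{eq:key}
and Corollary~\ref{cor:int} give (iii).
\end{proof}

\subsection{Antisymmetric colors}\label{ss:anti}

By Lemma~\ref{lem:M}(b), the case $k=1$ of \eqref{eq:rec} reads
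\begin{equation}\label{eq:onestep}
L_N(e_sP_\nu)=\gamma_\nu P_\nu(\xi_\bullet)\;t^{-s(s-1)/2}e_s(\xi_\nu)
\qquad(\ell(\nu)\le N).
\end{equation}
Since $s_{1^r}=P_{1^r}=e_r$, this already contains the closed formula of
\cite{AK09,AK}.

\begin{proposition}\label{prop:anti}
For $0\le r,s\le N$,
\begin{equation}\label{eq:anti}
(-t^{1/2})^{-r-s}\,\Zi_{1^r,1^s}(t^N;q,t)
=\qbin Nr\sum_{k=\max(0,r+s-N)}^{\min(r,s)}
q^k\,t^{k(N-r-s+k)}\qbin rk\qbin{N-r}{s-k}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:key} the left side is \eqref{eq:onestep} with $\nu=1^r$. Here
$\gamma_{1^r}e_r(\xi_\bullet)=\qbin Nr$. The coordinates of $\xi_{1^r}$ form the
two progressions $qt^{N-r}(t^{r-1},\dots,1)$ and $(t^{N-r-1},\dots,1)$. Choosing
$k$ coordinates from the first and $s-k$ from the second gives
\[
e_s(\xi_{1^r})=\sum_k(qt^{N-r})^k\,t^{\binom k2+\binom{s-k}2}
\qbin rk\qbin{N-r}{s-k}.
\]
Finally, $\binom k2+\binom{s-k}2-\binom s2=-k(s-k)$.
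\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}\,{\rm(iv)}]
The non-negativity follows from \eqref{eq:anti}, or from part (ii) if
$N<\max\{r,s\}$.

For the comparison with link homology we quote, as \cite{AK} does, Yonezawa's
computation \cite[\S5]{Yo}. Let $\{n\}=(\bq^n-\bq^{-n})/(\bq-\bq^{-1})$, and let
$\bbin Nr$ be the binomial coefficient formed from these numbers. Record his
quantum degree by $\bq$ and his cohomological degree by $\bt^{-1}$, and forget
the $\bZ/2$-grading. His result is that, for $1\le r<N$, the $\mathfrak{sl}(N)$
homology of the Hopf link colored by $(1^r,1)$ has Poincar\'e polynomial
\begin{equation}\label{eq:Yo}
\bbin Nr\Bigl(\{N-r\}+\bt^{-2}\bq^{-N-2}\{r\}\Bigr)
\end{equation}
up to a monomial factor. For $s=1$ the right side of \eqref{eq:anti} is
\[
\qbin Nr\bigl([N-r]+qt^{N-r}[r]\bigr).
\]
Substitute $t=\bq^{-2}$ and $q=\bq^{-2}\bt^{-2}$, so that $[n]=\bq^{1-n}\{n\}$
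and $\qbin Nr=\bq^{-r(N-r)}\bbin Nr$. The result is $\bq^{1-(r+1)(N-r)}$ times
\eqref{eq:Yo}.
\end{proof}

The closed formula for generic $Q$ in \cite[\S\S4.3--4.4]{AK} is a further
consequence:
\[
\langle e_sP_\nu\rangle_Q
=(-1)^st^{-s(s-1)/2}\,\langle P_\nu\rangle_Q\;e_s(Qq^\nu t^\rho,t^{-\rho}),
\]
where the last factor is evaluated at $p_n=Q^np_n(q^\nu t^\rho)+p_n(t^{-\rho})$.
Indeed, at $Q=t^N$ with $N\ge\ell(\nu)$ these are the power sums of
$t^{1/2}\xi_\nu$. The identity then holds by \eqref{eq:key} and
\eqref{eq:onestep}, and both sides are polynomials in $Q$.

\section{A remark on positivity}\label{sec:pos}

Awata and Kanno observed that negative coefficients occur for general colors
\cite[\S5]{AK}. Thus the non-negativity in Theorem~\ref{thm}(iv) does not extend
to all $\lambda$ and $\mu$. Their example also serves as a check on the
recursion. For $N=2$ we have $s_3=e_1^3-2e_1e_2$, and \eqref{eq:M} gives
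\[
M_1M_11=qe_1^2-(q-1)(1+t^{-1})e_2 .
\]
From \eqref{eq:rec} we obtain $L_2(e_1^3)=q(1+t)\bigl((1+qt)^2-(q-1)(1+t)\bigr)$
and $L_2(e_1e_2)=q(1+t)$. Therefore
\[
\Zi_{3,\bullet}(t^2;q,t)=-t^{3/2}\,q(1+t)(q^2t^2+qt-q+t),
\]
which is their polynomial up to a power of $t$.

\appendix
\section{Symmetric functions}\label{app}

We quote the following from \cite[Chapter VI]{Mac}. The equation numbers in
parentheses refer to that chapter.

The functions $P_\nu$ with $|\nu|=d$ form a basis of the homogeneous symmetric
functions of degree $d$, and $P_{1^r}=e_r$. In $N$ variables $P_\nu$ vanishes if
$\ell(\nu)>N$, and the remaining $P_\nu$ form a basis of the symmetric
polynomials (4.7)--(4.10).

The Cauchy formula (4.13), (6.19) is
\begin{equation}\label{A:cauchy}
\sum_\eta b_\eta P_\eta(x)P_\eta(y)
=\exp\Bigl\{\sum_{n>0}\frac1n\,\frac{1-t^n}{1-q^n}\,p_n(x)p_n(y)\Bigr\},
\qquad
b_\eta=\prod_{(i,j)\in\eta}\frac{1-q^at^{l+1}}{1-q^{a+1}t^l}.
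\end{equation}
The specialization formula (6.17) is
\begin{equation}\label{A:spec}
P_\nu\Big|_{p_n=(1-u^n)/(1-t^n)}
=\prod_{(i,j)\in\nu}\frac{t^{i-1}-q^{j-1}u}{1-q^at^{l+1}}.
\end{equation}
For $u=t^N$ its left side is $P_\nu(\xi_\bullet)$, which is therefore non-zero
when $\ell(\nu)\le N$.

In $N$ variables, and for partitions $\nu,\eta$ with at most $N$ rows, we have
the eigenvalue equation (3.4), (4.15),
\begin{equation}\label{A:eigen}
\sum_{|I|=r}A_I(x)\,T_IP_\eta=e_r(\xi_\eta)\,P_\eta,
\end{equation}
and the symmetry (6.6),
\begin{equation}\label{A:sym}
\tP_\nu(\xi_\eta)=\tP_\eta(\xi_\nu).
\end{equation}

\begin{thebibliography}{99}

\bibitem{AKMV} M.~Aganagic, A.~Klemm, M.~Mari\~no and C.~Vafa,
The topological vertex, Commun. Math. Phys. {\bf 254} (2005) 425--478.

\bibitem{AK09} H.~Awata and H.~Kanno,
Changing the preferred direction of the refined topological vertex,
arXiv:0903.5383.

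\bibitem{AK} H.~Awata and H.~Kanno,
Macdonald operators and homological invariants of the colored Hopf link,
J. Phys. A {\bf 44} (2011) 375201, arXiv:0910.0083.

\bibitem{Ch} I.~Cherednik,
Difference Macdonald--Mehta conjecture,
Int. Math. Res. Not. (1997) 449--467.

\bibitem{DFK} P.~Di Francesco and R.~Kedem,
$(t,q)$-deformed Q-systems, DAHA and quantum toroidal algebras via generalized
Macdonald operators, Commun. Math. Phys. {\bf 369} (2019) 867--928,
arXiv:1704.00154.

\bibitem{GIKV} S.~Gukov, A.~Iqbal, C.~Koz\c{c}az and C.~Vafa,
Link homologies and the refined topological vertex,
Commun. Math. Phys. {\bf 298} (2010) 757--785, arXiv:0705.1368.

\bibitem{IK} A.~Iqbal and C.~Koz\c{c}az,
Refined Hopf link revisited, arXiv:1111.0525.

\bibitem{IKV} A.~Iqbal, C.~Koz\c{c}az and C.~Vafa,
The refined topological vertex, JHEP {\bf 10} (2009) 069, hep-th/0701156.

\bibitem{KR} M.~Khovanov and L.~Rozansky,
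Matrix factorizations and link homology, Fund. Math. {\bf 199} (2008) 1--91.

\bibitem{KN} A.~N.~Kirillov and M.~Noumi,
$q$-Difference raising operators for Macdonald polynomials and the integrality
of transition coefficients, q-alg/9605005.

\bibitem{Mac} I.~G.~Macdonald,
{\it Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{OV} H.~Ooguri and C.~Vafa,
Knot invariants and topological strings, Nucl. Phys. B {\bf 577} (2000) 419--438.

\bibitem{Yo} Y.~Yonezawa,
Quantum $(\mathfrak{sl}_n,\wedge V_n)$ link invariant and matrix factorizations,
Nagoya Math. J. {\bf 204} (2011) 69--123, arXiv:0906.0220.

\end{thebibliography}

\end{document}
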